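\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{\bf Global dynamics and spreading speeds of the Fisher--KPP equation with a nonlocal weighted free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation on a habitat whose edge is driven by a weighted total population. The weight is positive near the edge and negative farther inside, so the habitat can expand or shrink and the usual comparison principle fails. In a constant environment we determine the global dynamics for all parameters and initial data. The edge always has a limit, and two explicit integrals decide whether balancing or spreading is possible. Every spreading solution has the same speed, and converges to a semi-wave when this speed is positive. The proofs rest on a comparison principle for the logarithmic slope of the density. In contrast, we construct time-periodic environments in which the spreading rate depends on the initial data and some solutions have no spreading speed at all.
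\end{abstract}

\section{Introduction}

The range of a social species does not always grow. Crowding near its edge pushes the edge outward, while attraction to individuals farther inside pulls it back. The Stefan-type model of Du and Lin \cite{DL} allows only expansion. Its solutions either vanish or spread, and the spreading ones converge to a semi-wave whose speed is independent of the initial data, both in constant \cite{BDK,DMZ} and in time-periodic environments \cite{DGP,DMW}. These results depend on the comparison principle, as does the general theory of spreading speeds for monotone systems \cite{LYZ}.

To include both effects, Feng, Lewis, Wang and Wang \cite{FLWW} proposed the model
\begin{equation}\label{model}
\begin{cases}
u_t=du_{xx}+u(a-bu), & 0<x<h(t),\ t>0,\\
u_x(0,t)=u(h(t),t)=0, & t>0,\\
h'(t)=\mu\displaystyle\int_0^{h(t)}u(x,t)\,w(h(t)-x)\dd x, & t>0,\\
h(0)=h_0,\quad u(\cdot,0)=u_0,
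\end{cases}
\end{equation}
where $d,\mu,h_0>0$, $u_0\in C^2([0,h_0])$, $u_0'(0)=u_0(h_0)=0$ and $u_0>0$ on $[0,h_0)$. Their weight is
\begin{equation}\label{exp}
w(z)=c_1e^{-\alpha_1z}-c_2e^{-\alpha_2z},\qquad c_1>c_2>0,\quad \alpha_1>\alpha_2>0 .
\end{equation}
We assume throughout only that
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $w\in C^1([0,\infty))$ and $|w(z)|+|w'(z)|\le Ce^{-\gamma z}$ for some $C,\gamma>0$;
\item there is $z_0>0$ such that $w>0$ on $[0,z_0)$ and $w<0$ on $(z_0,\infty)$.
\end{enumerate}

Adding individuals at distance more than $z_0$ from the edge slows the edge down. Hence ordered initial data need not stay ordered. It was proved in \cite{FLWW} that \eqref{model} is well posed, and that it has a steady state for certain parameters. The simulations there suggest a vanishing-balancing-spreading trichotomy, with two critical values of $c_1$ and a speed that is independent of the data. A two-dimensional variant is studied in \cite{WFLW}. Recently, Ye and Zhao \cite[Example 2.2]{YZ} derived the trichotomy from their theory of nonautonomous parabolic systems, under the hypothesis that $h(t)$ has a limit. They singled out the existence and characterization of the spreading speed as open \cite[Example 4.2]{YZ}, and discussed a time-periodic version of \eqref{model} due to Salako and Xue.

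This leaves three questions. Does $h(t)$ converge? Which alternative occurs for a given weight? Is there a spreading speed? We answer all three in constant environments, and show that the last answer changes in periodic ones.

\medskip
{\it Autonomous regime.}
Let $a,b$ be positive constants. After scaling we may take $d=a=b=1$; this replaces $\mu$ by $\mu/b$ and $w(z)$ by $w(z\sqrt{d/a})$. For $L>\pi/2$, let $\phi_L$ be the unique positive solution of
\[
\phi''+\phi(1-\phi)=0\ \text{ in }(0,L),\qquad \phi'(0)=\phi(L)=0 .
\]
For $0\le c<2$, let $q_c$ be the unique positive solution of
\begin{equation}\label{wave}
q''-cq'+q(1-q)=0\ \text{ in }(0,\infty),\qquad q(0)=0,\quad q(\infty)=1 .
\end{equation}
In particular $q_0(z)=1-3/(1+2\cosh z+\sqrt3\sinh z)$. Set
\[
I_0=\int_0^{\pi/2}w(z)\sin z\dd z,\qquad I_\infty=\int_0^\infty w(z)q_0(z)\dd z .
\]
We will see that $I_\infty\ge0$ implies $I_0>0$. A solution \emph{vanishes} if $h(t)$ has a limit not exceeding $\pi/2$ and $u\to0$ uniformly. It \emph{spreads} if $h(t)\to\infty$. Both $u$ and $\phi_L$ are extended by zero.

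\begin{theorem}\label{T1}
For every solution of \eqref{model}, the limit $h_\infty=\lim_{t\to\infty}h(t)\in(0,\infty]$ exists. Moreover:
\begin{itemize}
\item[(a)] If $I_0\le0$, then every solution vanishes.
\item[(b)] If $I_\infty<0<I_0$, then exactly one $L^*>\pi/2$ satisfies $\int_0^{L^*}\phi_{L^*}(x)w(L^*-x)\dd x=0$. Every solution either vanishes, or satisfies $h(t)\to L^*$ and $u(\cdot,t)\to\phi_{L^*}$ uniformly.
\item[(c)] If $I_\infty\ge0$, then every solution either vanishes, or spreads with $u\to1$ locally uniformly.
\end{itemize}
In (b) and (c), both alternatives occur for every $\mu>0$.
\end{theorem}

Thus the edge never oscillates indefinitely, and balancing and spreading exclude each other. Which of the two is possible depends neither on $\mu$ nor on the initial data.

\medskip
{\it Spreading regime.}
The next result solves the problem raised in \cite[Example 4.2]{YZ} for the autonomous model.

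\begin{theorem}\label{T2}
Let $(u,h)$ be a spreading solution.
\begin{itemize}
\item[(a)] If $I_\infty>0$, then the equation
\begin{equation}\label{speed}
c=\mu\int_0^\infty q_c(z)w(z)\dd z
\end{equation}
has a unique root $c^*\in(0,2)$. As $t\to\infty$, the difference $h(t)-c^*t$ has a finite limit, $h'(t)\to c^*$, and
\[
\max_{0\le x\le h(t)}\bigl|u(x,t)-q_{c^*}(h(t)-x)\bigr|\to0 .
\]
\item[(b)] If $I_\infty=0$, then $h(t)=O(\log t)$.
\end{itemize}
\end{theorem}

Both theorems come from one observation. The logarithmic slope $P=-u_x/u$ solves a viscous Burgers equation with damping rate $u$, and $h'$ has the sign of a decreasing functional of $P$. So one can compare the triple $(u,-P,h)$ with that of a stationary or advancing front, although one cannot compare $(u,h)$ alone. The ingredients are classical: the Hopf--Cole transformation, and the behavior of functions with one sign change under the monotone likelihood ratio order \cite{K}. Our barriers for $u$ are of the type introduced by Fife and McLeod \cite{FM} and used for the Stefan problem in \cite{DMZ}.

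\medskip
{\it Time-periodic regime.}
Now let $a$ and $b$ be smooth $\omega$-periodic functions of $t$, where $b>0$ and $a$ has positive mean $\hat a$.

\begin{theorem}\label{T3}
The following statements hold.
\begin{itemize}
\item[(a)] Every solution satisfies $\limsup_{t\to\infty}h(t)/t<2\sqrt{d\hat a}$.
\item[(b)] Suppose that
\begin{equation}\label{moment}
\int_0^\infty zw(z)\dd z<0<\int_0^\infty w(z)\dd z .
\end{equation}
Then, for any $d,\mu>0$, one can choose $\omega,a,b$ and constants $0<c_-<c_+$ so that \eqref{model} has a solution with
\[
0<\liminf_{t\to\infty}\frac{h(t)}t\le c_-<c_+\le\limsup_{t\to\infty}\frac{h(t)}t .
\]
The same problem has a spreading solution with $\limsup h(t)/t\le c_-$ and one with $\liminf h(t)/t\ge c_+$.
\end{itemize}
\end{theorem}

Part (a) proves the bound indicated in \cite[Example 4.2]{YZ}. Part (b) has no counterpart for the Stefan condition. Under \eqref{moment}, a slowly retreating edge obeys approximately the supercooled Stefan law, which is known to be destabilizing \cite{S}. We use this to build a topological horseshoe (cf.\ \cite{KY}) whose two branches advance the edge by different amounts.

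In (b) the growth rate $a$ is allowed to be negative during part of the period. Equivalently, one can take $a,b>0$ and let $\mu>0$ be periodic. We do not know whether (b) remains true with $a>0$ and $d,\mu$ constant, which is the setting of Salako and Xue as described in \cite{YZ}.

\medskip
Sections \ref{S2}--\ref{S4} treat the three regimes in turn. Section \ref{S5} applies the results to the weight \eqref{exp}.

\section{Autonomous regime}\label{S2}

In this section and the next, $d=a=b=1$.

\subsection{The logarithmic slope}

Problem \eqref{model} has a unique global classical solution, which depends continuously on $u_0$. This follows from the contraction argument in \cite[Section 2]{FLWW}, which applies to any weight satisfying (A1)--(A2) and also to smooth periodic $a,b$. The maximum principle and local $L^p$ estimates give, for $t\ge1$,
\begin{equation}\label{apriori}
u\le1+Ce^{-t},\quad |h'|\le C,\quad h\ge\min\{h_0,z_0\},\quad \|u(\cdot,t)\|_{C^{3/2}([0,h(t)])}\le C,
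\end{equation}
and $h'$ is uniformly continuous. Note that $h'>0$ whenever $h\le z_0$.

Let $P=-u_x/u$ for $0\le x<h(t)$. Then $P(0,t)=0$. By the Hopf lemma, $P\to+\infty$ as $x\uparrow h(t)$, locally uniformly in $t>0$. Moreover,
\begin{equation}\label{mono}
P\ge0\qquad\text{for }h_0\le x<h(t).
\end{equation}
Indeed, extend $u$ evenly and let $\lambda\ge h_0$. Comparison on $\{\lambda<x<h(t)\}$ gives $u(x,t)\le u(2\lambda-x,t)$, and hence $u_x(\lambda,t)\le0$.

Differentiating the equation for $\log u$ gives $\B P=0$, where
\[
\B Q:=Q_t-Q_{xx}+2QQ_x+u(x,t)Q .
\]

\begin{lemma}\label{mp}
Let $Q$ be of class $C^{2,1}$ on a region $\{l\le x<r(t),\ T\le t<T'\}$, where $l\ge0$ and $r\le h$ is continuous. Suppose that $Q<P$ at $t=T$, at $x=l$, and near $x=r(t)$ locally uniformly in $t$. If $\B Q<0$ at every interior point where $Q=P$, then $Q<P$ throughout. The same holds with all inequalities between $Q$ and $P$, and the sign of $\B Q$, reversed.
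\end{lemma}

\begin{proof}
At a first contact point, $Q=P$, $Q_x=P_x$, $Q_{xx}\le P_{xx}$ and $Q_t\ge P_t$. Hence $\B Q\ge\B P=0$, a contradiction.
\end{proof}

When $h(t)>z_0$, the boundary law can be written as
\begin{equation}\label{law}
h'(t)=\mu\,u(h(t)-z_0,t)\,\J(t),\qquad
\J(t)=\int_0^{h(t)}\exp\Bigl(\int_{z_0}^zP(h(t)-s,t)\dd s\Bigr)w(z)\dd z .
\end{equation}
Since $(z-z_0)w(z)\le0$, \emph{the integrand of $\J$ is nonincreasing in $P$ for every $z$.}

We first compare $P$ with the slopes of steady states. For $L\le\pi/2$ put $\phi_L(x)=\cos\frac{\pi x}{2L}$ and $\theta_L=0$. For $L>\pi/2$ put $\theta_L=\phi_L$. We use the following standard facts (see \cite{CC}). Positive solutions of the logistic equation on the fixed interval $(0,L)$, with our boundary conditions, converge uniformly to $\theta_L$. The functions $\theta_L$ and $\phi_L/\phi_L(0)$ depend continuously on $L$, and $\theta_L$ is nondecreasing in $L$. As $L\to\infty$, $\phi_L\to1$ and $\phi_L(L-\cdot)\to q_0$ locally uniformly.

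In all cases $\phi_L''+V_L\phi_L=0$, where $V_L=\max\{1,(\pi/2L)^2\}-\theta_L>0$. Thus $P_L=-\phi_L'/\phi_L$ satisfies $P_L(0)=0$ and $P_L'=P_L^2+V_L$. It follows that, for some $\nu_L>0$,
\begin{equation}\label{PL}
P_L\ge0,\qquad P_L'\ge\nu_L(1+P_L),\qquad
\B\bigl(P_L+\eta(t)\bigr)=\eta'+(2P_L'+u)\eta+(u-\theta_L)P_L .
\end{equation}

\begin{lemma}\label{bounded}
\begin{itemize}
\item[(a)] If $\limsup_{t\to\infty}h(t)<L$, then $P\ge P_L-o(1)$ uniformly on $[0,h(t))$ as $t\to\infty$.
\item[(b)] If $\liminf_{t\to\infty}h(t)>L$, then $P\le P_L+o(1)$ uniformly on $[0,L)$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\delta>0$. In case (a), comparison with the problem on $(0,L)$ gives a large $T$ such that $h<L$ and $u\le\theta_L+\nu_L\delta$ for $t\ge T$. Let $\eta=\delta+Ce^{-\nu_L(t-T)}$, with $C$ so large that $P_L-\eta<P$ at $t=T$. By \eqref{PL},
\[
\B(P_L-\eta)\le\nu_L\eta-2\nu_L(1+P_L)\eta+\nu_L\delta P_L<0 .
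\]
Lemma \ref{mp} on $[0,h(t))$ gives $P>P_L-\eta$.

In case (b), we have $u\ge\theta_L-\nu_L\delta$ on $[0,L]$ for large $t$, and the same computation gives $\B(P_L+\eta)>0$. Since $P_L\to\infty$ at $x=L$, Lemma \ref{mp} applies on $[0,L)$.
\end{proof}

Next we compare $P$ with the slopes of semi-waves. By \cite[Proposition 2.1]{BDK} and the phase plane analysis of \eqref{wave}, $q_c'>0$, $q_c$ depends continuously on $c\in[0,2)$, and $q_c\to0$ locally uniformly as $c\uparrow2$. Fix $c$ and write $q=q_c$, $p=q'/q$. Then $p''+2pp'-cp'=qp$, so that
\[
(q^2e^{-cz}p')'=q^3pe^{-cz}>0 .
\]
As $p'(\infty)=0$, we get $p'<0$. The ratio $|p'|/p$ tends to $\infty$ as $z\to0$. It has a positive limit as $z\to\infty$, because $(1,0)$ is a saddle point of \eqref{wave}. Hence there is $\kappa>0$ with
\begin{equation}\label{p}
-p'\ge\kappa p>0,\qquad\text{and clearly}\qquad \inf(p+q)>0 .
\end{equation}
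For $Q=p(k(t)-x)+\eta(t)$, with $p$ and $q$ evaluated at $k(t)-x$, we have
\begin{equation}\label{Bp}
\B Q=(k'-c)p'+\eta'-2\eta p'-qp+uQ .
\end{equation}

\begin{lemma}\label{record}
Let $0\le c<2$, $t_n\to\infty$ and $h(t_n)\to\infty$. Suppose that, for every $S>0$,
\[
\limsup_{n\to\infty}\max_{-S\le s\le0}\bigl[h(t_n+s)-h(t_n)-cs\bigr]\le0 .
\]
Then for every $z>0$,
\[
\limsup_{n\to\infty}u(h(t_n)-z,t_n)\le q(z),\qquad \liminf_{n\to\infty}P(h(t_n)-z,t_n)\ge p(z).
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $k(t)=h(t_n)+c(t-t_n)+2\delta$. For fixed $S$ and large $n$, we have $h_0<h\le k-\delta$ on $[t_n-2S,t_n]$. Let $U$ solve
\[
U_t=U_{zz}-cU_z+U(1-U)\ \ (z>0),\qquad U(0,t)=0,\qquad U(\cdot,0)=1+\sup u .
\]
Then $U_z\ge0$, and $U$ decreases uniformly to $q$ as $t\to\infty$. By comparison, $u(x,t)\le U(k(t)-x,t-t_n+2S)$. So for large $S$ we have $u\le q(k-x)+\kappa\delta$ on $[t_n-S,t_n]$. This gives the first assertion.

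On this time interval and for $h_0\le x<h(t)$, let
\[
Q=p(k-x)-\eta,\qquad \eta=\delta+p(\delta)e^{-\nu(t-t_n+S)},\qquad 0<\nu<\inf(|p'|+q).
\]
Then $Q<0\le P$ at $t=t_n-S$, and also at $x=h_0$ if $n$ is large. At a contact point, $Q=P\ge0$ by \eqref{mono}. Hence $uQ\le(q+\kappa\delta)Q\le qp-q\eta+|p'|\eta$ there, and \eqref{Bp} gives $\B Q\le(\nu-|p'|-q)\eta<0$. By Lemma \ref{mp},
\[
P(h(t_n)-z,t_n)\ge p(z+2\delta)-\delta-p(\delta)e^{-\nu S}.
\]
Let $n\to\infty$, then $S\to\infty$, and then $\delta\to0$.
\end{proof}

\subsection{Threshold dynamics}

For $L\ge z_0$ define
\[
G(L)=\frac1{\phi_L(L-z_0)}\int_0^L\phi_L(L-z)w(z)\dd z .
\]
This function is continuous, $G(z_0)>0$, and $G(\infty)=I_\infty/q_0(z_0)$.

\begin{lemma}\label{G}
The function $G$ is strictly decreasing.
\end{lemma}

\begin{proof}
Let $L_1<L_2$ and $U_i(z)=\phi_{L_i}(L_i-z)$. We claim that $V_{L_2}(L_2-z)\le V_{L_1}(L_1-z)$ on $(0,L_1)$. This is clear if $L_1\le\pi/2$. Otherwise, $U_2$ is a positive supersolution of the logistic problem solved by $U_1$, since $U_2'(L_1)>0$. Thus $U_2\ge U_1$, and the claim follows.

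Consequently $U_2'U_1-U_1'U_2$ is nondecreasing. It vanishes at $0$, so $U_2/U_1$ is nondecreasing. By (A2),
\[
G(L_2)<\int_0^{L_1}\frac{U_2(z)}{U_2(z_0)}w(z)\dd z\le\int_0^{L_1}\frac{U_1(z)}{U_1(z_0)}w(z)\dd z=G(L_1).\qedhere
\]
\end{proof}

Let $L^*>z_0$ be the zero of $G$ if $I_\infty<0$, and let $L^*=\infty$ otherwise. Since $\phi_{\pi/2}(\pi/2-z)=\sin z$, we have $L^*>\pi/2$ if and only if $I_0>0$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\ell=\liminf h(t)$ and $H=\limsup h(t)$.

\medskip
{\noindent\it Step 1: if $H=\infty$, then $L^*=\infty$.}
Let $t_n$ be the first time at which $h=n$. Then $\J(t_n)\ge0$, and Lemma \ref{record} applies with $c=0$. By \eqref{mono}, \eqref{law} and Fatou's lemma,
\[
0\le\limsup_{n\to\infty}\J(t_n)\le I_\infty/q_0(z_0).
\]

{\noindent\it Step 2: $\ell=H$.}
Suppose that $\ell<H$. There are local minimum points $s_n\to\infty$ of $h$ with $h(s_n)\to\ell$. At these times $h(s_n)>z_0$ and $\J(s_n)=0$. Take $L\in(\ell-z_0,\ell)$. For large $n$, the part $x>L$ of the habitat contributes positively to $\J(s_n)$. So Lemma \ref{bounded}(b) gives
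\[
0\ge\frac1{\phi_L(\ell-z_0)}\int_0^L\phi_L(x)w(\ell-x)\dd x .
\]
Letting $L\uparrow\ell$, we get $G(\ell)\le0$. Hence $L^*<\infty$, and $H<\infty$ by Step 1. At local maximum points $t_n\to\infty$ with $h(t_n)\to H$, Lemma \ref{bounded}(a) gives, for every $L>H$,
\[
0\le\frac1{\phi_L(H-z_0)}\int_0^H\phi_L(x)w(H-x)\dd x .
\]
Thus $G(H)\ge0\ge G(\ell)$, which contradicts Lemma \ref{G}.

\medskip
{\noindent\it Step 3: the limit.}
Comparison on fixed intervals shows that $u\to\theta_{h_\infty}$ uniformly if $h_\infty<\infty$, and that $u\to1$ locally uniformly if $h_\infty=\infty$. If $\pi/2<h_\infty<\infty$, then $h'$ tends to $\mu\int_0^{h_\infty}\phi_{h_\infty}(x)w(h_\infty-x)\dd x$. This limit must be zero, so $h_\infty=L^*$. Together with Step 1, this shows that $h_\infty\le\pi/2$ or $h_\infty=L^*$, and (a)--(c) follow.

\medskip
{\noindent\it Step 4: both alternatives occur.}
Let $h_0<L<\pi/2$. As long as $h<L$, we have $u\le C\|u_0\|_\infty e^{-\lambda t}$ with $\lambda=(\pi/2L)^2-1>0$. Hence $h\le h_0+C'\|u_0\|_\infty$, and small data vanish.

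Now let $\pi/2<L<L^*$, $h_0>L$ and $u_0=\phi_{h_0}$. On $[0,L)$ we have $u_0\ge\phi_L$, and $P_{h_0}\le P_L$ because $V_{h_0}\le V_L$. As long as $h>L$, we have $u\ge\phi_L$, so $\B(P_L+\delta)>0$ for every $\delta>0$. Therefore $P\le P_L$. At a first time when $h=L$, we would have $h'>0$, either because $L\le z_0$ or because $\J\ge G(L)>0$. This is impossible, so the solution does not vanish.
\end{proof}

\section{Spreading regime}\label{S3}

Let $(u,h)$ be a spreading solution. We only consider times $T\ge1$ so large that $h>h_0+z_0$ on $[T,\infty)$. If $I_\infty>0$, then \eqref{speed} has a root $c\in(0,2)$, since its right side is continuous, positive at $0$, and tends to $0$ as $c\uparrow2$. Fix any such root. If $I_\infty=0$, take the root $c=0$. Write $q=q_c$ and $p=q'/q$.

\begin{proposition}\label{barrier}
There are positive constants $\nu,\eps_*,k_*,K$ with the following property. Let $\eps,k\in C^1([T,\infty))$ satisfy
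\begin{equation}\label{adm}
k\ge k_*,\qquad e^{-\nu k}\le\eps\le\eps_*,\qquad \eps'\ge-\nu\eps .
\end{equation}
\begin{itemize}
\item[(a)] Suppose that $k'\ge c+K\eps$, and that at time $T$
\[
h<k,\qquad u\le(1+\eps)q(k-x)\ \text{ on }[0,h],\qquad P>p(k-x)-\eps\ \text{ on }[h_0,h).
\]
Then $h<k$ for all $t\ge T$.
\item[(b)] Suppose that $c>0$, $k'=c-K\eps$, and that at time $T$
\[
h>k,\qquad u\ge(1-\eps)q(k-x)\ \text{ and }\ P<p(k-x)+\eps\ \text{ on }[0,k).
\]
Then $h>k$ and $u\ge(1-2\eps)q(k-x)$ on $[0,k]$ for all $t\ge T$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $0<\nu<\min\{1,\kappa,\gamma\}$ with $6\nu<\inf(p+q)$. By \eqref{p} and (A1), there is $k_*>h_0+z_0$ such that
\begin{equation}\label{tail}
p(k-h_0)<\nu e^{-\nu k},\qquad \int_{k-h_0}^\infty|w|\le e^{-\nu k}\qquad(k\ge k_*).
\end{equation}
Choose $C_1>0$ such that $\mu\int_0^\infty|e^{\pm\eps(z-z_0)}-1||w(z)|\dd z\le C_1\eps$ for $0<\eps\le\gamma/2$. Let $K=2C_1+2\mu+5+3/\kappa$. Take $\eps_*\le\min\{1/4,\gamma/2\}$, with $C_1\eps_*<c$ if $c>0$. Write $\mathcal Nv=v_t-v_{xx}-v(1-v)$.

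\medskip
(a) We argue up to the first time, if any, at which $h=k$. The function $\bar u=(1+\eps)q(k-x)$ satisfies $\bar u_x(0,t)<0$ and
\[
\mathcal N\bar u=\eps'q+(1+\eps)\bigl[(k'-c)q'+\eps q^2\bigr]\ge\eps q(-\nu+p+q)>0 .
\]
Hence $u\le\bar u$. Let $Q=p(k-x)-\eps$ on $[h_0,h(t))$. By \eqref{tail}, $Q<0\le P$ at $x=h_0$. At a contact point $Q\ge0$, so $uQ\le(1+\eps)q(p-\eps)\le qp+\eps p-\eps q$. Then \eqref{Bp} gives
\[
\B Q\le\eps(-K|p'|+\nu+p-q)\le\eps(\nu-p-q)<0 .
\]
By Lemma \ref{mp}, $P\ge Q$. At the time when $h=k$, we obtain from \eqref{law}, \eqref{speed} and \eqref{tail} that
\[
h'\le\frac{u(h-z_0,t)}{q(z_0)}\,\mu\int_0^{k-h_0}q(z)e^{-\eps(z-z_0)}w(z)\dd z
\le(1+\eps)(c+C_1\eps+\mu\eps)<k' .
\]
Here the negative contribution of $z>k-h_0$ was dropped. This contradicts the choice of that time.

\medskip
(b) Again we argue up to the first time at which $h=k$. Let $\underline u=\theta\,q(k-x)$, where $\theta=1-\eps(1+\nu e^{-x})\ge1-2\eps\ge\frac12$. By \eqref{tail}, $\underline u_x(0,t)\ge q(k)(\nu\eps-p(k))>0$. Also
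\begin{align*}
\mathcal N\underline u&=(\theta_t-\theta_{xx})q+(2\theta_x-K\eps\theta)q'-\theta(1-\theta)q^2\\
&\le\eps q\bigl(3\nu+(2\nu-K/2)p-q/2\bigr)<0 .
\end{align*}
Hence $u\ge\underline u\ge(1-2\eps)q(k-x)$. For $Q=p(k-x)+\eps$, formula \eqref{Bp} now gives
\[
\B Q\ge\eps\bigl(K|p'|-\nu-2p+q/2\bigr)>0 .
\]
Lemma \ref{mp} on $[0,k(t))$ yields $P\le Q$. At the time when $h=k$,
\[
h'\ge\frac{u(h-z_0,t)}{q(z_0)}\,\mu\int_0^\infty q(z)e^{\eps(z-z_0)}w(z)\dd z\ge(1-2\eps)(c-C_1\eps)>k',
\]
which is again a contradiction.
\end{proof}

The last display uses the positivity of the integral. This is where it matters that the semi-wave advances.

\begin{proof}[Proof of Theorem \ref{T2}]
{\it Step 1: bounds on $h$.}
Take $T$ so large that $u(\cdot,T)\le1+\eps_*/2$. By \eqref{mono}, the initial inequalities of Proposition \ref{barrier}(a) hold with $\eps(T)=\eps_*$ once $k(T)$ is large. If $c=0$, take
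\[
\eps=\frac{\eps_*}{1+\nu(t-T)},\qquad k=k(T)+\frac{1+K\eps_*}\nu\log\bigl(1+\nu(t-T)\bigr).
\]
This proves part (b) of the theorem.

From now on $c>0$. For $0<\eps_0\le\eps_*$ and $\nu_1=\nu\min\{1,c\}$, put
\begin{equation}\label{choice}
\eps=\eps_0e^{-\nu_1(t-T)},\qquad k=k(T)+c(t-T)\pm K\int_T^t\eps(s)\dd s .
\end{equation}
These functions satisfy \eqref{adm} whenever $k(T)$ exceeds a constant depending only on $\eps_0$. The plus sign gives $h\le ct+C$. For the minus sign, first fix a large value of $k(T)$ and then take $T$ large. Since $u\to1$ in $C^1_{\rm loc}$, Proposition \ref{barrier}(b) applies. Hence $y(t)=h(t)-ct$ is bounded. The lower bound on $u$, together with \eqref{apriori} and interpolation, also gives
\begin{equation}\label{far}
u(x,t)\to1,\qquad u_x(x,t)\to0\qquad\text{as }\min\{t,\,h(t)-x\}\to\infty .
\end{equation}

{\noindent\it Step 2: the profile when $y$ is nearly maximal.}
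Let $y^+=\limsup y(t)$, and let $t_n\to\infty$ be any sequence with $y(t_n)\to y^+$. Since $y'$ is uniformly continuous, $h'(t_n)\to c$. Let $U$ be a limit point of $u(h(t_n)-\cdot,t_n)$ in $C^1_{\rm loc}([0,\infty))$. Lemma \ref{record} applies and gives $U\le q$ and $U'\ge pU$. So $U/q$ is nondecreasing. With $\lambda=U(z_0)/q(z_0)\le1$, we get $(U-\lambda q)w\le0$. Therefore
\[
c=\mu\int_0^\infty Uw\le\lambda\mu\int_0^\infty qw=\lambda c .
\]
Thus $\lambda=1$, equality holds, and $U=q$.

\medskip
{\noindent\it Step 3: convergence.}
Fix small $\delta,\eps_0>0$. We have $q(z)>q(z-\delta)$ and $p(z)<p(z-\delta)$ for $z>\delta$. By Step 2 and \eqref{far}, the initial inequalities of Proposition \ref{barrier}(b) therefore hold for large $n$ with $T=t_n$, $k(T)=h(t_n)-\delta$ and $\eps(T)=\eps_0$. From \eqref{choice},
\[
\liminf_{t\to\infty}y(t)\ge y^+-\delta-K\eps_0/\nu_1 .
\]
Hence $y(t)\to y^+$. Step 2 now applies to every sequence $t_n\to\infty$. With \eqref{far}, it gives $h'\to c$ and the uniform convergence of the profile. Finally, $h(t)/t\to c$ holds for every root $c\in(0,2)$ of \eqref{speed}, so the root is unique.
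\end{proof}

\section{Time-periodic regime}\label{S4}

After scaling $t$ and $u$, we may assume that $d=\mu=1$. The notation in this section is independent of that in Sections \ref{S2} and \ref{S3}.

\begin{proof}[Proof of Theorem \ref{T3}(a)]
The solution $u$ is bounded. For small $\sigma>0$, let $\lambda=\sqrt{\hat a-\sigma^2}$, $z_\sigma=\pi/(2\sigma)$ and $k(t)=h_0+z_\sigma+2\lambda t$. With $z=k(t)-x$, the function
\[
\bar u=C\exp\Bigl(\int_0^t(a(s)-\hat a)\dd s\Bigr)e^{\lambda(z-z_\sigma)}\sin\sigma z
\]
solves $\bar u_t=\bar u_{xx}+a\bar u$. Choose $C$, independent of $\sigma$, so that $\bar u\ge\sup u$ at $z=z_\sigma$. As long as $h<k$, comparison gives $u\le\bar u$ for $k-z_\sigma<x<h$. At a first time when $h=k$, we would have $h'\le C'e^{-\lambda(z_\sigma-z_0)}<2\lambda$ for small $\sigma$, which is impossible. Hence $h<k$ for all $t$.
\end{proof}

From now on we assume \eqref{moment}. We consider
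\begin{equation}\label{ctrl}
u_t=u_{xx}+\beta(t)u(1-u),\qquad h'=m(t)\int_0^hu(x,t)w(h-x)\dd x,
\end{equation}
with the boundary conditions of \eqref{model}. If $\beta$ and $m$ are smooth, positive and periodic, then $(mu,h)$ solves \eqref{model} with $a=\beta+m'/m$ and $b=\beta/m$, and $\hat a>0$. So it suffices to construct $\beta$ and $m$.

We will arrange that, at the end of each period, the density is close to a step separated from the edge by an empty gap. The length of the gap then evolves approximately by a map of an interval. The aim is to make this map fold and stretch.

\subsection{Attainable maps}

Let $X$ be the set of nondecreasing functions $v:(0,\infty)\to[0,1]$. It is compact for the norm $\|v\|=\int_0^\infty|v|e^{-\gamma z}\dd z$. Write $\langle v,w\rangle=\int_0^\infty vw$. A \emph{control} is a pair $(\beta,m)$ of bounded, nonnegative, piecewise continuous functions on some interval $[0,\omega]$. On the habitat $(-\infty,h(t))$, the profile $v(z,t)=u(h(t)-z,t)$ satisfies
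\begin{equation}\label{half}
v_t=v_{zz}-m\langle v,w\rangle v_z+\beta v(1-v),\qquad v(0,t)=0,\qquad h'=m\langle v,w\rangle .
\end{equation}
The control defines a map $S:v(\cdot,0)\mapsto\bigl(v(\cdot,\omega),\,h(\omega)-h(0)\bigr)$. We call its second component the \emph{displacement}.

For \eqref{ctrl} itself, nonincreasing data with values in $[0,1]$ keep these properties. Their profile $u(h-z,t)$, continued as a constant for $z>h$, lies in $X$.

Let $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and let $H_t$ be the Dirichlet heat semigroup on $(0,\infty)$.

\begin{lemma}\label{cont}
Each map $S:X\to X\times\R$ is well defined and Lipschitz. It is a uniform limit of such maps whose controls extend to smooth positive $\omega$-periodic functions. For a smooth control, the corresponding map for \eqref{ctrl} differs from $S$ by $o(1)$ as $h(0)\to\infty$, uniformly in the initial profile.
\end{lemma}

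\begin{proof}
Write \eqref{half} as
\begin{equation}\label{mild}
v(t)=H_tv(0)+\int_0^tH_{t-s}\bigl[-m\langle v,w\rangle\partial_zv+\beta v(1-v)\bigr](s)\dd s .
\end{equation}
The operators $H_t$ and $\sqrt t\,H_t\partial_z$ are bounded for $t\le\omega$, both in $L^\infty$ and for $\|\cdot\|$. A contraction in $L^\infty$ gives a unique solution. It stays in $X$ by comparison with constants and with its own translates. The singular Gronwall inequality for $\|\cdot\|$ gives Lipschitz dependence on $v(0)$, and on $(\beta,m)\in L^3(0,\omega)$ among uniformly bounded controls. This proves the first two assertions.

For \eqref{ctrl}, $|h(t)-h(0)|$ is bounded on $[0,\omega]$. Multiply the profile by a cutoff that equals $1$ for $z\le h(0)/3$ and $0$ for $z\ge h(0)/2$. The product solves \eqref{half} up to terms $f_1+\partial_zf_2$ with $\|f_i\|=O(e^{-\gamma h(0)/3})$, and Gronwall's inequality applies again.
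\end{proof}

A map from a subset of $X$ to $X\times\R$ is \emph{attainable} if on each compact subset it is a uniform limit of maps $S$. Locally uniform limits of attainable maps are attainable. So are compositions, in which displacements are added. To see this, approximate the later map first, use the Lipschitz continuity of its approximation, and concatenate the controls.

By (A2) and \eqref{moment}, the function $W(y)=\int_y^\infty w$ has a unique zero $y_0\in(0,z_0)$. It is positive before $y_0$ and negative after it. Let $X_+=\{v\in X:\langle v,w\rangle>0\}$. For $v\in X_+$ and $M\ge0$, define $\Delta_M(v)=\sigma(M)$, where
\begin{equation}\label{frozen}
\sigma'=\int_0^\infty v(z)w(z+\sigma)\dd z=\int_{[0,\infty)}W(z+\sigma)\dd v(z),\qquad\sigma(0)=0,
\end{equation}
and $v=0$ on $(-\infty,0)$. This is the motion of the edge when the density is frozen. We have $\sigma'>0$ and $\sigma<y_0$. By (A1), $\Delta_M$ is $C^1$ in $v$ for the norm $\|\cdot\|$.

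Let $e_y=\mathbf 1_{(y,\infty)}$, and write $\Delta_M(y)=\Delta_M(e_y)$ for $0<y<y_0$. In this case $\sigma'=W(y+\sigma)$. Hence
\begin{equation}\label{Delta}
\Delta_M'(y)=\frac{W(y+\Delta_M(y))}{W(y)}-1,\qquad \Delta_M(y)\uparrow y_0-y\quad\text{as }M\to\infty .
\end{equation}

\begin{lemma}\label{ops}
For $K\ge1$, $M\ge0$ and $\delta>0$, the following maps are attainable:
\begin{itemize}
\item[(i)] $v\mapsto(B_K(v),0)$ on $X$, where $B_K(v)=Kv/(1+(K-1)v)$;
\item[(ii)] $v\mapsto(e_{\Delta_M(v)},\Delta_M(v))$ on $X_+$;
\item[(iii)] $e_y\mapsto(e_{(y-\delta)_++\Delta_M(y)},\Delta_M(y))$ for $0<y<y_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $\omega=\eps$, $m=0$, $\beta=\eps^{-1}\log K$, and let $\eps\to0$ in \eqref{mild}. For (ii) and (iii), use three consecutive stages:
\[
(\beta,m)=(0,0)\ \text{ for time }\eps,\qquad (0,M/\eps^2)\ \text{ for time }\eps^2,\qquad (N/\eps^2,0)\ \text{ for time }\eps^2 .
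\]
Here $N=\eps^{-3/2}$ in (ii) and $N=\delta^2/(4\eps)$ in (iii). Work in the variable $x$, with $h(0)=0$. Put $x_*=0$ in (ii) and $x_*=-(y-\delta)_+$ in (iii). All estimates below are uniform on compact sets of data.

During the first two stages, as long as $h\ge0$, $u$ lies between the Dirichlet heat flow on $x<0$ and the free heat flow of its initial datum. So $u$ changes by $O(\sqrt\eps)$ in $L^1(\R)$. After rescaling time, $h$ therefore solves \eqref{frozen} in the second stage up to an error $O(\sqrt\eps)$. Hence $h$ increases, and its final value tends to $\Delta_M(v)$. It remains to show that the final density tends to $\mathbf 1_{\{x<x_*\}}$, uniformly away from $x_*$.

Comparison with the free heat flow bounds the final density by $\exp(N-x^2/8\eps^2)$ for $x>0$. In (iii) it is also bounded by $\exp\bigl(N-(x+y)^2/(4\eps+8\eps^2)\bigr)$ for $x>-y$. This gives the limit for $x>x_*$.

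For the lower bound, we use
\begin{equation}\label{heatstep}
H_te_y(z)=\int_{y-z}^{y+z}\Gamma_t(s)\dd s .
\end{equation}
In (ii) we also use that $v\ge c\,e_{z_0}$, for some $c>0$, on compact subsets of $X_+$. For fixed $\rho>0$, it follows that $e^Nu\to\infty$ uniformly on $x\le x_*-\rho$ at the end of the second stage. For $x_1\le x_*-2\rho$, the function $\theta(t)\cos\frac{\pi(x-x_1)}{2\rho}$ is a subsolution on $|x-x_1|<\rho$ in the third stage, provided that
\[
\theta'=\bigl(\beta-\pi^2/4\rho^2\bigr)\theta-\beta\theta^2 .
\]
We can choose its initial value $\theta_0$ with $e^N\theta_0\to\infty$, and then its final value tends to $1$.
\end{proof}

We call a pair of functions $(f,D)$ on a subinterval of $(0,y_0)$ attainable if the map $e_y\mapsto(e_{f(y)},D(y))$ is attainable. Taking $M=0$ in (iii) gives the pair $(y-\delta,0)$ for $y>\delta$. Letting $M\to\infty$ in (ii) gives the reflection $(y_0-y,\,y_0-y)$. Placing the first pair between two reflections gives $(y+\delta,\,y_0+\delta)$ for $y<y_0-\delta$, and two reflections alone give $(y,y_0)$. Consequently:
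\begin{equation}\label{transl}
\parbox{0.85\textwidth}{\it Every translation within $(0,y_0)$ is attainable with a constant displacement, and this constant can be made arbitrarily large.}
\end{equation}

\subsection{Instability of a retreating front}

Lemma \ref{ops}(iii) will provide the fold. The next result provides the stretching.

\begin{proposition}\label{amp}
Let $y_*\in(0,y_0)$. There is an attainable $C^1$ pair $(f_*,D_*)$, defined near $y_*$, such that $f_*(y_*)\in(0,y_0)$ and
\[
|D_*'(y_*)|\ge|f_*'(y_*)|\ge16 .
\]
\end{proposition}

\begin{proof}
Let $\eps$ be small and $\Lambda=|\log\eps|^3$. We write $A\lesssim B$ if $A\le C\Lambda^CB$, with $C$ independent of $\eps$. Note that $\eps^{1/2}\Lambda^C\to0$, while $e^{c\sqrt\Lambda}$ exceeds every power of $1/\eps$.

\medskip
{\noindent\it Step 1: the control.}
Start from $e_y$ and take $\beta=m=0$ for time $\tau=1/(4\eps^4)$. Put $Z=\eps z$, $\sigma=2\Gamma_\tau(y_*)/\eps$ and $r=2\eps^4y_*$. By \eqref{heatstep}, the resulting profile satisfies $v=\sigma V_0(Z)$ and $-\partial_yv=\sigma r\Psi_0(Z)$ at $y=y_*$, where
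\[
V_0=Z\int_0^1\cosh(2\eps^3y_*Z\theta)e^{-\eps^2Z^2\theta^2}\dd\theta,\qquad
\Psi_0=Ze^{-\eps^2Z^2}\int_0^1\cosh(2\eps^3y_*Z\theta)\dd\theta .
\]
Both functions have the form $ZA(\eps Z)$, where $A(0)=1$ and $A$ is bounded in $C^2$ uniformly in $\eps$. Let $V$ and $\Psi^0$ be the solutions of
\begin{equation}\label{drift}
\varphi_t=\varphi_{ZZ}+\varphi_Z\qquad(Z>0,\ 0<t\le\Lambda)
\end{equation}
with these initial data and zero boundary values. Denote their boundary slopes by $s(t)=V_Z(0,t)$ and $F(t)=\Psi^0_Z(0,t)$.

By the method of images, the boundary slope for an initial datum $\varphi_0$ is
\[
\int_0^\infty\frac xt\,\Gamma_t(x-t)\varphi_0(x)\dd x .
\]
Let $\Xi=(\sqrt t+\sqrt2\,\mathcal G)_+$, with $\mathcal G$ a standard Gaussian variable. For $\varphi_0=1$ the slope is
\[
n(t):=t^{-1/2}\,\mathbb E\,\Xi,\qquad\text{and}\qquad \max\{1,(\pi t)^{-1/2}\}\le n(t)\le1+t^{-1/2}.
\]
For $\varphi_0=ZA(\eps Z)$ it is $\mathbb E[\Xi^2A(\eps\sqrt t\,\Xi)]$. The function $\mathbb E\,\Xi^2$ equals $1$ at $t=0$ and has derivative $n$. Hence $|s-\mathbb E\,\Xi^2|+|F-\mathbb E\,\Xi^2|\lesssim\eps$ and $|s'-n|\lesssim\eps n$. For small $\eps$ this gives
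\begin{equation}\label{sF}
\tfrac12\le s,F\le C\Lambda,\qquad \tfrac12n\le s'\le2n\qquad\text{on }(0,\Lambda].
\end{equation}

The maximum principle gives $|V_Z|\lesssim1$. Local $W^{2,1}_6$ estimates then bound the $C^{1/2}([0,1])$ norm of $V_Z(\cdot,t)$ in the same sense. Therefore
\begin{equation}\label{TV}
|V(Z,t)-s(t)Z|\lesssim Z^{3/2}\qquad(Z\ge0).
\end{equation}
By \eqref{moment},
\[
\langle V(\eps\,\cdot,t),w\rangle=\eps\Bigl(s(t)\int_0^\infty zw(z)\dd z+O(\eps^{1/2}\Lambda^C)\Bigr)<0 .
\]
Continue the control for a further time $\Lambda/\eps^2$, measured from now on by the rescaled time $t\in[0,\Lambda]$, with
\[
\beta=0,\qquad m=-\eps\big/\langle\sigma V(\eps\,\cdot,t),w\rangle>0 .
\]
For $y=y_*$, the solution of \eqref{half} is then $\sigma V(\eps z,t)$, and the edge retreats at the constant speed $\eps$.

\medskip
{\noindent\it Step 2: linearization.}
By the implicit function theorem applied to \eqref{mild}, the solution is $C^1$ in $y$. Write $-\partial_yv=\sigma r\Psi(Z,t)$ at $y=y_*$. Then $\Psi(0,t)=0$, $\Psi(\cdot,0)=\Psi_0$, and
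\[
\Psi_t=\Psi_{ZZ}+\Psi_Z+\zeta'(t)V_Z,\qquad
\zeta'(t):=\frac{\langle\Psi(\eps\,\cdot,t),w\rangle}{\langle V(\eps\,\cdot,t),w\rangle},\quad\zeta(0)=0 .
\]
The $y$-derivative of the displacement at $y_*$ is $r\zeta(\Lambda)/\eps$.

Let $J(t)=1+\max_{[0,t]}|\zeta'|$. The maximum principle gives $|\Psi|\lesssim(1+Z)J$. As in \eqref{TV}, we obtain
\begin{equation}\label{TP}
|\Psi(Z,t)-\Psi_Z(0,t)Z|\lesssim J(t)Z^{3/2}\qquad(Z\ge0).
\end{equation}
Inserting \eqref{TV} and \eqref{TP} in the definition of $\zeta'$ gives
\begin{equation}\label{err}
E:=s\zeta'-\Psi_Z(0,\cdot),\qquad |E|\lesssim\eps^{1/2}J .
\end{equation}

{\noindent\it Step 3: a Volterra equation with positive kernel.}
Put $Y=s\zeta$ and $g=F+s'\zeta+E$. Both $Y'$ and $g$ are continuous on $[0,\Lambda]$. The function $\varphi=\Psi-\Psi^0-\zeta V_Z$ solves \eqref{drift} with zero initial datum and $\varphi(0,t)=-Y$. Since $V_{ZZ}(0,t)=-s$, we have
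\begin{equation}\label{DN}
\varphi_Z(0,t)=Y'+Y-g .
\end{equation}
Extend $Y$ to a compactly supported $C^1$ function on $[0,\infty)$. Extend $\varphi$ by solving \eqref{drift}, and extend $g$ by \eqref{DN}. Take Laplace transforms in $t$, with variable $\lambda$ and $\rho=\sqrt{\lambda+1/4}$. Then $\hat\varphi=-\hat Ye^{-(\rho+1/2)Z}$, so \eqref{DN} reads $\hat g=(\rho-\frac12)^2\hat Y$. The solution of \eqref{drift} with initial datum $1$ and zero boundary value has transform $(1-e^{-(\rho+1/2)Z})/\lambda$. Hence $\hat n=1/(\rho-\frac12)$, and $\lambda\hat Y=(1+\hat n)\hat g$. In other words,
\begin{equation}\label{volt}
Y'=g+n*g,\qquad\text{and hence}\qquad \Psi_Z(0,\cdot)=s\zeta'-E=F+n*g .
\end{equation}

{\noindent\it Step 4: growth.}
We have $g(0)=1+o(1)$. Suppose that $g\ge0$ on $[0,t]$. Then $Y$ is nonnegative and nondecreasing there. By \eqref{sF} and \eqref{err},
\[
g(t')\lesssim n(t')\bigl(1+Y(t)\bigr)+\eps^{1/2}J(t)\qquad(0<t'\le t).
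\]
Since $n*1\le n*n\lesssim1$, the second identity in \eqref{volt} gives $J(t)\lesssim1+Y(t)+\eps^{1/2}J(t)$. Thus $J(t)\lesssim1+Y(t)$. Using \eqref{sF} and \eqref{err} once more, we find $c>0$ such that, for small $\eps$,
\[
g(t)\ge\frac12+\frac{Y(t)}{2C\Lambda}-|E(t)|\ge\frac c\Lambda\bigl(1+Y(t)\bigr)>0 .
\]
By continuity, these bounds hold on all of $[0,\Lambda]$. Since $n\ge1$, we get $Y'\ge(c/\Lambda)\int_0^t(1+Y)$. Therefore
\[
1+Y(\Lambda)\ge\cosh\sqrt{c\Lambda}.
\]
Furthermore, by \eqref{volt} and \eqref{err},
\[
Y(\Lambda)\lesssim\int_0^\Lambda g\le\Psi_Z(0,\Lambda)\lesssim J(\Lambda)\lesssim Y(\Lambda).
\]
Let $R=\Psi_Z(0,\Lambda)/s(\Lambda)$. We conclude that
\begin{equation}\label{size}
J(\Lambda)\lesssim R\lesssim\zeta(\Lambda),\qquad rR\to\infty\quad\text{as }\eps\to0 .
\end{equation}

{\noindent\it Step 5: return to a step.}
Let $v_\kappa(z)=\kappa z/(1+\kappa z)$. Then $\langle v_\kappa,w\rangle$ tends to $0$ as $\kappa\to0$, and to $\int w>0$ as $\kappa\to\infty$. Fix $\kappa$ at which this function and its derivative are both positive. Then fix $M>0$ so small that $\chi:=\kappa\,\partial_\kappa\Delta_M(v_\kappa)>0$.

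Let $v^y$ be the profile at the end of the retreat, and put $K=\kappa/(\sigma\eps s(\Lambda))$. Note that $K\to\infty$. By \eqref{TV}, \eqref{TP} and \eqref{size}, both $Kv^y$ and $-K\partial_yv^y/(rR)$ equal $\kappa z+o(1)z^{3/2}$ at $y=y_*$. By dominated convergence,
\[
B_K(v^{y_*})\to v_\kappa,\qquad
-\frac{\partial_yB_K(v^y)}{rR}\Big|_{y=y_*}\to\frac{\kappa z}{(1+\kappa z)^2}=\kappa\,\partial_\kappa v_\kappa
\]
for the norm $\|\cdot\|$. Follow the control by the maps (i) and (ii) of Lemma \ref{ops}. This gives an attainable pair with $f_*(y)=\Delta_M(B_K(v^y))$, and
\[
f_*'(y_*)=-rR\bigl(\chi+o(1)\bigr),\qquad D_*'(y_*)=r\zeta(\Lambda)/\eps+f_*'(y_*).
\]
By \eqref{size}, both $|f_*'(y_*)|$ and $|D_*'(y_*)/f_*'(y_*)|$ tend to infinity as $\eps\to0$.
\end{proof}

\subsection{Nonexistence of a spreading speed}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
{\it Step 1: a tent map.}
Fix $y_*\in(0,y_0)$ and a pair $(f_*,D_*)$ as in Proposition \ref{amp}. By \eqref{Delta}, there is $M$ with $\Delta_M'(y_*)=-\frac12$. Put
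\[
\lambda=f_*'(y_*)/4,\qquad \vartheta=D_*'(y_*)/f_*'(y_*),\qquad\text{so that}\quad|\lambda|\ge4,\quad|\vartheta|\ge1 .
\]
For small $\eta>0$, write $y=y_*+\eta\xi$ with $|\xi|\le2$. Compose the following attainable maps. The displacements are given up to constants, and all formulas hold up to errors $o(\eta)$.
\begin{enumerate}
\item Apply Lemma \ref{ops}(ii), and translate $\Delta_M(y_*)$ to $y_*$. The gap becomes $y_*-\eta\xi/2$, and the displacement is $-\eta\xi/2$.
\item Apply Lemma \ref{ops}(iii) with $\delta=y_*$, and the same translation. The gap becomes $y_*+\eta|\xi|/4$, and the displacement is $\eta\xi/4$.
\item Apply $(f_*,D_*)$, and translate $f_*(y_*)$ to $y_*-\eta\lambda$. The gap becomes $y_*+\eta\lambda(|\xi|-1)$, and the displacement is $\eta\vartheta\lambda|\xi|$.
\end{enumerate}
So the new coordinate is $\xi'=\lambda(|\xi|-1)+o(1)$, and the total displacement is $D_0+\eta(\vartheta\xi'-\xi/4)+o(\eta)$, with $D_0$ independent of $\xi$. By \eqref{transl} we may arrange that $D_0\ge1$. Fix $\eta$ small.

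\medskip
{\noindent\it Step 2: the period map.}
Let $\Sigma=\{e_y:0\le y\le y_0\}$. Extend the coordinate $\xi$ continuously to a neighborhood of $\Sigma$ in $X$ by $\gamma\|v\|=e^{-\gamma(y_*+\eta\xi(v))}$. Let
\[
N_\rho=\{v\in X:\operatorname{dist}(v,\Sigma)\le\rho,\ |\xi(v)|\le\tfrac32\}.
\]
As $\rho\to0$, each $v\in N_\rho$ is uniformly close to $e_{y_*+\eta\xi(v)}$. The first map in Step 1 is defined on all of $X_+$. So for small $\rho$, the whole composition is attainable on the compact set $N_\rho$. It maps $N_\rho$ into $\Sigma\times\R$ and obeys the formulas of Step 1 with small errors.

By Lemma \ref{cont}, there are smooth positive $\omega$-periodic functions $\beta,m$ and a number $h_*$ with the following property. If a solution of \eqref{ctrl} starts a period with $h\ge h_*$ and profile in $N_\rho$, then it ends the period with profile within $\rho$ of $\Sigma$. Moreover, its new coordinate $\xi'$ and its displacement $D$ satisfy
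\begin{equation}\label{horse}
\bigl|\xi'-\lambda(|\xi|-1)\bigr|\le\tfrac14,\qquad
\bigl|D-D_0-\eta(\vartheta\xi'-\xi/4)\bigr|\le\tfrac\eta8,\qquad D\ge\tfrac12 .
\end{equation}

{\noindent\it Step 3: arbitrary itineraries.}
Take $h_0\ge h_*$ large. Choose a continuous curve of admissible nonincreasing data $u_0\le1$, parametrized by $s\in[-2,2]$, whose profiles are uniformly very close to $e_{y_*+\eta s}$. Let $\xi_j(s)$ be the coordinate at time $j\omega$. Let $U_0,U_1,\dots$ be any sequence of intervals, each equal to $[\frac12,\frac32]$ or $[-\frac32,-\frac12]$.

We claim that there are nested compact parameter intervals $A_j$ with $\xi_j(A_j)=U_j$. Clearly $A_0$ exists. Given $A_j$, the estimates \eqref{horse} apply on it. The values $|\xi_j|=\frac12$ and $|\xi_j|=\frac32$ are sent within $\frac14$ of $-\lambda/2$ and $\lambda/2$, respectively. So $\xi_{j+1}(A_j)\supset[-\frac32,\frac32]$, and $A_{j+1}$ exists. A parameter in $\bigcap_jA_j$ gives a solution with $\xi_j\in U_j$ for all $j$.

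Summing \eqref{horse} over $k$ periods gives
\[
\Bigl|h(k\omega)-kD_0-\eta\bigl(\vartheta-\tfrac14\bigr)\sum_{j<k}\xi_j\Bigr|\le\frac{k\eta}8+C .
\]
The quantity $(\vartheta-\frac14)\xi$ is at least $\frac38$ on one of the two intervals and at most $-\frac38$ on the other. Put $c_\pm=(D_0\pm\eta/4)/\omega$. Since $h'$ is bounded, the two constant itineraries give $\liminf h/t\ge c_+$ and $\limsup h/t\le c_-$, respectively. An itinerary that alternates between the intervals in blocks of lengths $1!,2!,3!,\dots$ gives $\liminf h/t\le c_-$ and $\limsup h/t\ge c_+$. In every case $\liminf h/t\ge1/(2\omega)$.
\end{proof}

\section{Applications}\label{S5}

We return to the weight \eqref{exp} and the original variables. For constant $a,b,d$, let $s_i=\alpha_i\sqrt{d/a}$ and define
\begin{align*}
N_0(s)&=\int_0^{\pi/2}e^{-sz}\sin z\dd z=\frac{1-se^{-\pi s/2}}{1+s^2},\\
N_\infty(s)&=\int_0^\infty e^{-sz}q_0(z)\dd z=\frac1s+6\sum_{n\ge1}\frac{n(\sqrt3-2)^n}{n+s}.
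\end{align*}
Then $I_j=c_1N_j(s_1)-c_2N_j(s_2)$ for $j=0,\infty$. Put $R_j=N_j(s_2)/N_j(s_1)$. Lemma \ref{G} shows that $1<R_0<R_\infty$. Theorems \ref{T1} and \ref{T2} now take the following form.

\begin{theorem}
Consider \eqref{model} with constant coefficients and the weight \eqref{exp}.
\begin{itemize}
\item[(a)] If $c_1/c_2\le R_0$, then $u\to0$ uniformly for every solution.
\item[(b)] If $R_0<c_1/c_2<R_\infty$, then every solution with $u\not\to0$ converges to the unique positive steady state.
\item[(c)] If $c_1/c_2\ge R_\infty$, then every solution with $u\not\to0$ spreads. Its speed is zero if $c_1/c_2=R_\infty$. Otherwise its speed is $c^*\sqrt{ad}$, where $c^*$ is the unique root in $(0,2)$ of
\[
c=\frac\mu b\int_0^\infty q_c(z)\bigl(c_1e^{-s_1z}-c_2e^{-s_2z}\bigr)\dd z .
\]
\end{itemize}
\end{theorem}

Since the root is unique, it increases when the right side increases at that root. So the speed increases with $\mu$, $c_1$ and $\alpha_2$, and decreases with $c_2$ and $\alpha_1$. This proves the dependence on the weight that was observed numerically in \cite{FLWW}.

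\begin{example}\rm
The simulations in \cite[Section 3.1]{FLWW} use $d=b=c_2=\alpha_2=1$, $a=5$ and $\alpha_1=1.9$, and report transitions near $c_1=1.6$ and $c_1=2.8$. The exact thresholds are $R_0\approx1.44$ and $R_\infty\approx2.59$.

For the weight \eqref{exp}, condition \eqref{moment} reads $\alpha_1/\alpha_2<c_1/c_2<(\alpha_1/\alpha_2)^2$, which here is $1.9<c_1<3.61$. Thus for $c_1=3$, all spreading solutions in this constant environment have the same positive speed. With the same weight in a suitable periodic environment, some spreading solutions have no speed.
\end{example}

\begin{thebibliography}{99}

\bibitem{BDK} G. Bunting, Y. Du and K. Krakowski, Spreading speed revisited: analysis of a free boundary model, {\it Netw. Heterog. Media} 7 (2012), 583--603.

\bibitem{CC} R. S. Cantrell and C. Cosner, {\it Spatial Ecology via Reaction-Diffusion Equations}, Wiley, 2003.

\bibitem{DGP} Y. Du, Z. Guo and R. Peng, A diffusive logistic model with a free boundary in time-periodic environment, {\it J. Funct. Anal.} 265 (2013), 2089--2142.

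\bibitem{DL} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, {\it SIAM J. Math. Anal.} 42 (2010), 377--405.

\bibitem{DMW} Y. Du, Z. Ma and Z.-C. Wang, Precise propagation profile for some monostable free boundary problems in time-periodic media, arXiv:2602.05328.

\bibitem{DMZ} Y. Du, H. Matsuzawa and M. Zhou, Sharp estimate of the spreading speed determined by nonlinear free boundary problems, {\it SIAM J. Math. Anal.} 46 (2014), 375--396.

\bibitem{FLWW} C. Feng, M. A. Lewis, C. Wang and H. Wang, A Fisher--KPP model with a nonlocal weighted free boundary: analysis of how habitat boundaries expand, balance or shrink, {\it Bull. Math. Biol.} 84 (2022), Article 34; arXiv:2112.00292.

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Ration. Mech. Anal.} 65 (1977), 335--361.

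\bibitem{K} S. Karlin, {\it Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{KY} J. Kennedy and J. A. Yorke, Topological horseshoes, {\it Trans. Amer. Math. Soc.} 353 (2001), 2513--2530.

\bibitem{LYZ} X. Liang, Y. Yi and X.-Q. Zhao, Spreading speeds and traveling waves for periodic evolution systems, {\it J. Differential Equations} 231 (2006), 57--77.

\bibitem{S} B. Sherman, A general one-phase Stefan problem, {\it Quart. Appl. Math.} 28 (1970), 377--382.

\bibitem{WFLW} C. Wang, C. Feng, M. Lewis and H. Wang, A free boundary problem on 2-D spatial domain exhibiting fingering, {\it SIAM J. Appl. Math.} 86 (2026), 1403--1421.

\bibitem{YZ} H. Ye and X.-Q. Zhao, Global dynamics of nonautonomous parabolic systems with spatiotemporal heterogeneity and anisotropy, arXiv:2611.39798.

\end{thebibliography}

\end{document}
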